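# On the speed of propagation in Turing patterns away from the bifurcation point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localised disturbance of a Turing-unstable state spreads at a speed that is usually estimated from the marginal stability criterion. Klika, Gaffney and Maini showed that this estimate agrees, to leading order at the bifurcation point, with the speed given by the envelope equation. They left open whether the criterion is valid, and which of its several solutions should be used. We address both questions without a small parameter. For every two-species Turing system, the marginal stability equations have exactly one solution with positive speed and positive real part of the wavenumber, and this solution gives the linear spreading speed. For activator–inhibitor kinetics of FitzHugh–Nagumo type, we prove that it also gives the exact speed of the nonlinear problem. The latter result allows disturbances of any amplitude. It holds on an explicit part of the Turing space that includes every diffusion ratio and extends from the bifurcation point to the loss of stability of the kinetics.

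**Keywords:** Turing instability; spreading speed; marginal stability; pulled fronts; Popov multiplier

## 1 Introduction

A Turing pattern that is seeded at one location invades the rest of the domain, so the system has a characteristic speed as well as a characteristic length. Consider two species on the real line,

$$\mathbf U_t=\mathbf D\mathbf U_{xx}+\mathbf R(\mathbf U),\qquad \mathbf U=(u,v)^T,\qquad \mathbf D=\mathrm{diag}(D_1,D_2),\tag{1}$$

with a homogeneous steady state that is stable to the kinetics but destabilised by diffusion. A standard example is

$$u_t=D_1u_{xx}+au-g(u)-\kappa v,\qquad v_t=D_2v_{xx}+\kappa u-bv,\tag{2}$$

with positive parameters. We take $g\in C^2$ with $g(0)=g'(0)=0$. On each side of zero, $g(u)/u$ is assumed to be nondecreasing in $|u|$ and unbounded. The choice $g=u^3$ gives FitzHugh–Nagumo kinetics.

The marginal stability criterion (Dee and Langer, 1983; van Saarloos, 2003) predicts the speed $c$ from the dispersion relation $\sigma(k)$ through

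$$\frac{d\sigma}{dk}=-ic,\qquad \operatorname{Re}\sigma=ck^I,\qquad k=k^R+ik^I.\tag{3}$$

Klika et al. (2024) solved (3) asymptotically at the bifurcation point and recovered the Ginzburg–Landau speed. This is an agreement between two formal approximations. They also found several branches of solutions to (3), with no rule for choosing among them.

The closest rigorous work is the following.

- Holzer and Scheel (2014) characterise linear spreading speeds by a pinching condition, which has to be checked for each system.
- Collet and Eckmann (2002) proved that the marginal stability speed is an upper bound for the scalar Swift–Hohenberg equation. For (2), the corresponding weighted $L^2$ estimate gives a bound of at least $2\sqrt{D_1a}$, which does not even vanish at onset.
- Avery and Scheel (2022) and Avery (2024) proved selection of pulled fronts that are stationary in a moving frame, which Turing fronts are not.
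- Avery, Carter and de Rijk (2026) proved selection of pushed pattern-forming fronts in a FitzHugh–Nagumo system.

The review of Avery, Holzer and Scheel (2025) records the selection of pulled Turing fronts as open.

Our first aim is to identify the correct solution of (3) throughout the Turing space, for arbitrary kinetics (Result 1). Our second is to prove, under an explicit condition on the parameters, that solutions of (2) spread at exactly this speed (Result 2).

## 2 Analytics – the speed of patterning at a finite distance from onset

Let $\mathbf J$ be the Jacobian of the kinetics. In the Turing space the species can be labelled so that $J_{11}=a>0$, $J_{22}=-b<0$, $J_{12}J_{21}=-\kappa^2$ and $0<D_1<D_2$. We rescale time and space so that $\kappa=1$ and $D_2-D_1=1$, and set

$$\rho=\mathrm e^{\delta}=\sqrt{D_2/D_1},\qquad h=\frac{a+b}2,\qquad \Lambda=D_2a+D_1b,\qquad \mu=\Lambda-\frac1{\sinh\delta}.$$

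In the original units $h=(J_{11}-J_{22})/(2\sqrt{-J_{12}J_{21}})$, and $h\ge1$ means that $\mathbf J$ has real eigenvalues. The Turing conditions are $a<b<\rho^2a$, $ab<1$ and $\mu>0$. They imply

$$h<\cosh\delta,\qquad \Lambda-h\coth\delta=\tfrac12(a-b)<0.\tag{4}$$

The dispersion relation is $PQ=-1$, where

$$P=\sigma+D_1k^2-a,\qquad Q=\sigma+D_2k^2+b.$$

Both of its branches are parametrised by $Q=z=\mathrm e^\psi$:

$$k^2=z+z^{-1}-2h,\qquad \sigma=\Lambda-D_1z-\frac{D_2}z=\Lambda-\frac{\cosh(\psi-\delta)}{\sinh\delta}.\tag{5}$$

Thus $\mu$ is the largest growth rate for real $k$. It is attained at $z=\rho$, where $k^2=k_c^2=2(\cosh\delta-h)$ and $-\sigma''/2=d=k_c^2/(2\sinh^3\delta)$.

### 2.1 Marginal stability throughout the Turing space

In a frame of speed $c$, put $\lambda=\sigma+ick$. For $\operatorname{Re}\lambda>\mu$ the dispersion relation has two roots $k$ above the real axis and two below. Continue these two pairs leftwards along horizontal lines in the $\lambda$-plane. A collision between members of different pairs is a *pinched double root*. The *linear spreading speed* is the supremum of the speeds for which one occurs with $\operatorname{Re}\lambda\ge0$ (Briggs, 1964; Holzer and Scheel, 2014).

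**Result 1.** *At every point of the Turing space of (1), equations (3) have exactly one solution $(c_*,k_*)$ with $c>0$ and $k^R>0$. It satisfies $\eta_*:=k_*^I>0$ and depends analytically on the parameters. The speed $c_*$ is the linear spreading speed.*

#### 2.1.1 Locating the saddle points

By (5), the first condition in (3) reads

$$ic=k(\coth\delta-\coth\psi).\tag{6}$$

For $c>0$ this determines $k$ from $z$. The saddle points, which are the double roots, therefore correspond to the six zeros of

$$p_c(z)=4(z^2-2hz+1)(D_1z^2-D_2)^2+c^2z(z^2-1)^2.$$

Conjugation of $z$ corresponds to $k\mapsto-\bar k$. The values $z=\pm1$ occur only when $h=1$. In that case two zeros remain at $z=1$ with $k=0$ and $\lambda<0$, and they play no role.

Three facts follow from (5) and (6) for $c>0$.

- If $z$ is real, then $k$ is imaginary.
- $k$ is never real. Otherwise $z$ would be real or of modulus one. In the second case $\coth\psi$ is imaginary, and the real part of (6) fails.
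- If $|z|=1$ or $\operatorname{Re}z=0$, then $k$ is imaginary, and so both $\coth\psi$ and $z+z^{-1}$ are real. Hence $z=\pm i$, $k=i\bar\eta$ and $c=\bar c$, where $\bar\eta=\sqrt{2h}$ and $\bar c=\bar\eta\coth\delta$. At this point $\operatorname{Re}\lambda=\Lambda-2h\coth\delta<0$.

Label the zeros continuously in $c\ge0$. They are piecewise analytic, and along each of them

$$\frac{d\lambda}{dc}=ik.\tag{7}$$

Since $k^I$ cannot change sign, $\operatorname{Re}\lambda$ is strictly monotone along each zero. The zeros form three pairs.

*Two zeros start at $-\rho$.* For $z=-\mathrm e^L$ we have $k=i\eta$, $\eta^2=2(\cosh L+h)$ and $c=\eta(\coth\delta-\coth L)$. Each $c>0$ is attained exactly once, with nonzero derivative, for $L>\delta$ and $\eta>0$. The same holds for $0<L<\delta$ and $\eta<0$. Indeed, there the logarithmic derivative of $|\eta|$ is below $1/2$, while that of $\coth L-\coth\delta$ is below $-2$. These two zeros therefore stay real and simple.

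*Two zeros start where $k=0$.* Here $\lambda$ is initially an eigenvalue of $\mathbf J$. By (6) they have $k^I>0$, and hence $\operatorname{Re}\lambda<0$ for all $c$, with one exception. When $h>1$, the zero starting in $(1,\rho)$ has $k^I<0$.

*Two zeros start at $\rho$.* They have $k=\pm k_c+ic/(2d)+O(c^2)$, so $k^I>0$ and $\operatorname{Re}\lambda$ decreases from $\mu$. We call them the Turing pair, and write $k(c)$ for the member starting at $+k_c$.

The set of zeros with $k^I<0$ is closed under conjugation. It follows that the exceptional zero of the second pair is also real and simple.

For small $c$, the zero belonging to $k(c)$ lies in the sector

$$\mathcal Z=\{|z|>1,\ 0<\arg z<\pi/2\},$$

where $k^Rk^I>0$. It cannot reach the real edge of $\mathcal Z$. There (6) with $k^I>0$ would require $z>\rho$, whereas $k^2<0$ and (4) require $z<\rho$. It can therefore leave $\mathcal Z$ only through $z=i$, where $\operatorname{Re}\lambda$ is already negative.

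Suppose that $\operatorname{Re}\lambda\ge0$ for all $c$. As $c\to\infty$, two zeros of $p_c$ tend to $1$, two tend to $-1$, and the other two are asymptotic to $-4D_2^2/c^2$ and $-c^2/(4D_1^2)$. Our zero would thus tend to $1$, with $k^I\to0$. This forces $h\le1$ and $\sigma\to\Lambda-\coth\delta<0$, a contradiction.

Hence $\operatorname{Re}\lambda$ vanishes on the Turing pair at exactly one speed $c_*$, with $z\in\mathcal Z$. Every other zero with $\operatorname{Re}\lambda\ge0$ is real and has $k^R=0$. This proves existence and uniqueness. It also shows that the Turing zeros are simple for $0<c\le c_*$, so analyticity follows from (7) and the implicit function theorem.

#### 2.1.2 The pinching condition

For $0<c\le c_*$, equation (7) gives $\operatorname{Im}\lambda>0$ at $k(c)$. The horizontal ray to the right of this $\lambda$ therefore contains no double root. The two roots issuing from $k(c)$ can then be followed along the ray, continuously in $c$. For small $c$ they pass close to $k_c\pm i\sqrt{(\lambda-\mu)/d}$ once $\operatorname{Re}\lambda$ slightly exceeds $\mu$, so they belong to different pairs. Thus $k(c)$ is pinched for all $0<c\le c_*$.

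Now let $c>c_*$, and suppose that the rightmost pinched double root has $\operatorname{Re}\lambda_0\ge0$. It is one of the real simple zeros found above, so $\lambda_0$ is real and $k=i\eta$ with $\eta$ real. The real dispersion curve $\eta^2=2h-z-z^{-1}$ consists of two unbounded arcs, on each of which $\eta$ has one sign, and an oval if $h>1$. Each component carries at most one saddle point with $\lambda\ge0$.

For real $\lambda>\lambda_0$, each pair of roots is invariant under complex conjugation of $\eta$. The two colliding roots belong to different pairs, so both are real just before the collision. Consequently $\lambda=\sigma-c\eta$ has a local minimum at that point of the real curve.

This component has no other critical value above $\lambda_0$, so $\lambda$ keeps increasing in both directions. That is impossible on the oval. On an arc it means that both roots have the same sign of $\eta$ as $\lambda\to\infty$, so they belong to the same pair. This contradiction completes the proof of Result 1.

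#### 2.1.3 Recovering the envelope speed

Integrating (7) gives exact expressions for the speed and for the predicted wavenumber $k_{\rm MS}=\operatorname{Im}\lambda/c_*$:

$$\int_0^{c_*}k^I(c)\,dc=\mu,\qquad k_{\rm MS}=\frac1{c_*}\int_0^{c_*}k^R(c)\,dc.\tag{8}$$

Near $c=0$ the function $k^I(c)=c/(2d)+O(c^3)$ is odd and analytic. Hence $c_*=2\sqrt{d\mu}\,(1+O(\mu))$. The leading term is the envelope speed of Klika et al. (2024).

### 2.2 The nonlinear problem

We now consider (2) in the Turing space, and assume that

$$\text{either}\quad h\ge1\ \text{ and }\ D_2\le4D_1,\qquad\text{or}\quad 2h\ge1+\cosh\delta.\tag{H}$$

For $D_2\le4D_1$ this includes every steady state that is a node of the kinetics. For any other diffusion ratio it includes the upper half of the possible range $1\le h<\cosh\delta$ for a node. The distance $\mu$ from onset is not restricted.

Initial data $\mathbf U_0=(u_0,v_0)$ are continuous and compactly supported. Solutions are global and bounded, because the rectangles $|u|\le K$, $|v|\le2K/b$ are invariant for large $K$ (Smoller, 1994, Chapter 14). We measure propagation by the furthest point at which a given amplitude has been reached,

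$$X_\vartheta(t)=\sup\{x:\ |\mathbf U(x,s)|\ge\vartheta\ \text{for some }s\le t\}.$$

**Result 2.** *Assume (H).*

*(i) Every solution satisfies $|\mathbf U(x,t)|\le C(1+t)\,\mathrm e^{-\eta_*(x-c_*t)}$.*

*(ii) There is $\vartheta_0>0$, depending only on the system, with the following property. Suppose that $\mathbf U_0\ne0$, and that $u_0,v_0$ are both nonnegative, or both nonpositive, near the right end of the support of $\mathbf U_0$. Then*

$$\lim_{t\to\infty}\frac{X_\vartheta(t)}t=c_*\qquad\text{for every }0<\vartheta\le\vartheta_0.$$

*The same limit holds for an open and dense set, in the uniform norm, of the data supported in any given compact interval.*

In particular, (ii) covers a one-signed bump of any height in either species. Propagation to the left follows by reflection.

Below, $C$ and $\theta$ denote large and small positive constants, and $C_0$ denotes constants that do not depend on the data. Hypothesis (H) enters through two algebraic facts, which are proved in Appendix A.

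**(A)** Regard $\sigma$ and $k$ as independent variables with $\operatorname{Im}k=\eta_*$ and $\operatorname{Re}\sigma=c_*\eta_*$. Then $\inf\operatorname{Re}Q>0$. Moreover, there is $\gamma>0$ with $\gamma\ge\varsigma:=c_*\eta_*-2D_1\eta_*^2$ such that

$$\operatorname{Re}\big[(\gamma-i\operatorname{Im}P)(P+Q^{-1})\big]\ge0.\tag{9}$$

**(B)** For $0<c<\bar c$, the function $k^I(c)$ has positive derivative and range $(0,\bar\eta)$. The largest growth rate $S(\eta)$ on the line $\operatorname{Im}k=\eta=k^I(c)$ is attained at $k(c)$.

#### 2.2.1 The disturbance travels no faster than $c_*$

We use the multiplier method of Popov (1961) with an exponential weight in space and time. Weights in time alone are familiar in control theory; see Gannot (2019). Let $\|\cdot\|_\epsilon$ be the $L^2$ norm on $t>0$ with measure $d\omega=\mathrm e^{2\eta_*(x-c_*t)-2\epsilon t}dx\,dt$. By Gronwall's inequality, $\|\mathbf U\|_\epsilon<\infty$ for large $\epsilon$. Define

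$$\mathcal M=\gamma-\varsigma+\partial_t+2D_1\eta_*\partial_x.$$

On the lines $\operatorname{Im}k=\eta_*$, $\operatorname{Re}\sigma=c_*\eta_*+\epsilon$, its symbol is $M=\gamma+s$, where $s=\epsilon+i\operatorname{Im}P$.

For fixed $k$ we have $P=A+s$ with $A$ real. The function

$$\frac{P+Q^{-1}}M=1+\frac{A-\gamma}M+\frac1{QM}$$

is bounded and holomorphic in $\operatorname{Re}s\ge0$. Its real part is nonnegative on the boundary by (9). The real part is at least $1/2$ when $|k|$ or $|s|$ is large, because $A$ and $\operatorname{Re}Q$ tend to infinity with $|k|$. Poisson's formula therefore gives, uniformly in $k$ and $\operatorname{Im}s$,

$$\operatorname{Re}\big[\bar M(P+Q^{-1})\big]\ge\theta\min(\epsilon,1)|M|^2.\tag{10}$$

Take $\epsilon>0$ with $\|\mathbf U\|_\epsilon<\infty$. Let $\chi(t)$ be bounded, Lipschitz, nondecreasing and zero near $t=0$. Regarding $P$ and $Q$ as operators and eliminating $\chi v$, we have

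$$(P+Q^{-1})(\chi u)=-\chi g(u)+\chi'u-Q^{-1}(\chi'v).\tag{11}$$

Parabolic regularity gives $\|\mathcal M(\chi u)\|_\epsilon<\infty$. The primitive $G=\int_0^ug$ satisfies $0\le2G\le ug$. Integration by parts then shows that

$$\int\chi g\,\mathcal M(\chi u)\,d\omega=\int\Big[\big((\gamma-\varsigma)\chi^2+\chi\chi'\big)(ug-2G)+2(\gamma+\epsilon)\chi^2G\Big]d\omega\ge0.$$

Pair (11) with $\mathcal M(\chi u)$, and apply Plancherel's theorem and (10). Since $|M|\ge\gamma$ and $\chi v=Q^{-1}(\chi u+\chi'v)$, we obtain

$$\|\chi\mathbf U\|_\epsilon\le\frac{C_0}{\min(\epsilon,1)}\|\chi'\mathbf U\|_\epsilon,\qquad C_0\ge1.\tag{12}$$

Let $\chi_0$ rise from $0$ to $1$ on $[1/2,1]$. Take $\chi=\chi_0\mathrm e^{\epsilon'\min(t,j)}$ with $\epsilon'=\min(\epsilon,1)/(2C_0)$. The derivative of the exponential is absorbed by the left side of (12), and letting $j\to\infty$ gives $\|\mathbf U\|_{\epsilon-\epsilon'}<\infty$. By repetition, the norm is finite for every $\epsilon>0$. Then (12) with $\chi=\chi_0$ gives $\|\mathbf U\|_\epsilon\le C/\epsilon$ for $\epsilon\le1$.

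Finally, $\mathrm e^{\eta_*(x-c_*t)}\mathbf U$ solves a linear parabolic system with bounded coefficients. Choosing $\epsilon=1/t$ and using smoothing on $[t-1,t]$, we find

$$\big\|\mathrm e^{\eta_*(x-c_*t)}\mathbf U(t)\big\|_{L^2\cap L^\infty}\le C(1+t).\tag{13}$$

This proves (i), and gives $\limsup X_\vartheta(t)/t\le c_*$.

#### 2.2.2 The leading edge is not cancelled by the nonlinearity

Define the continuous function

$$\mathcal S(\eta)=\begin{cases}c_*\eta,&0<\eta\le\eta_*,\\ S(\eta),&\eta_*\le\eta\le\bar\eta,\\ D_2\eta^2-b,&\eta\ge\bar\eta.\end{cases}$$

By (B) we have $S'=c$, so $(S/\eta)'=-\operatorname{Re}\lambda/\eta^2>0$ on $(\eta_*,\bar\eta)$. We claim that, locally uniformly in $\eta>0$,

$$\|\mathrm e^{\eta x}\mathbf U(t)\|_{L^2}\le C(1+t)^C\mathrm e^{\mathcal S(\eta)t}.\tag{14}$$

For $\eta\le\eta_*$ this follows from (13) and boundedness. For $\eta\ge\bar\eta$ it is the ordinary weighted energy estimate, with prefactor $\|\mathrm e^{\eta x}\mathbf U_0\|_{L^2}$.

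For the remaining range, note that $k^2\mathbf D$ is normal. The off-diagonal entry in a Schur triangular form of $\mathbf J-k^2\mathbf D$ is therefore at most $2\|\mathbf J\|$. By Plancherel's theorem, the linear flow maps weighted $L^1$ to weighted $L^2$ with norm at most $C(1+t)(1+t^{-1/4})\mathrm e^{S(\eta)t}$. Also,

$$\|\mathrm e^{\eta x}g(u)\|_{L^1}\le C\|\mathrm e^{\eta x/2}\mathbf U\|_{L^2}^2,\tag{15}$$

and $2\mathcal S(\eta/2)\le\mathcal S(\eta)$. Duhamel's formula thus gives (14) after finitely many doublings of $\eta$.

Write $\hat u=\int\mathrm e^{-ikx}u\,dx$. On the curve (5), the combination $W=\hat v-z\hat u$ satisfies $W_t=\sigma W+z\widehat{g(u)}$. By (14) and (15), the function

$$\Phi=\lim_{t\to\infty}\mathrm e^{-\sigma t}W=W|_{t=0}+z\int_0^\infty\mathrm e^{-\sigma t}\widehat{g(u)}\,dt\tag{16}$$

is holomorphic in $z$ wherever $k^I>0$ and $\operatorname{Re}\sigma>2\mathcal S(k^I/2)$.

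This region contains a path from $k_*$ to $i\infty$. First follow $k(c)$ for $c_*<c\le\bar c$. Then take $k=i\eta$ with $\eta\ge\bar\eta$, so that $z$ moves along the unit circle from $i$ to $-1$ and then along $(-1,0)$. On this second part

$$\operatorname{Re}\sigma\ge\tfrac12\big(a-b+(D_1+D_2)\eta^2\big).$$

The right side is at least $\eta\mathcal S(\bar\eta)/\bar\eta$, which exceeds $2\mathcal S(\eta/2)$ for $\eta<2\bar\eta$. For $\eta\ge2\bar\eta$ it exceeds $D_2\eta^2/2-2b=2\mathcal S(\eta/2)$.

As $\eta\to\infty$ we have $z\sim-\eta^{-2}$ and $\sigma\sim D_2\eta^2$. Put $V=\int\mathrm e^{\eta x}|\mathbf U_0|\,dx$. Under the sign condition in (ii), the first term on the right of (16) has modulus at least $\theta\eta^{-2}V$. By (15) and the energy estimate, the second is at most $C\eta^{-4}V$. Hence $\Phi\not\equiv0$ along the path.

The rest of the proof uses only this fact. At a fixed large $\eta$, the value of $\Phi$ depends continuously on the data, by dominated convergence, so $\Phi\not\equiv0$ is an open condition. It is also dense, because any datum can be cut off near the right end of the interval and given a small positive bump there.

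We next make the nonvanishing quantitative. For small $\ell>0$ consider the discs $B_\ell=\{|k-k(c_*+\ell)|\le\theta\ell\}$. By (B), $\operatorname{Re}\sigma-c_*k^I\ge\theta\ell^2$ on $B_\ell$ when $\theta$ is small. Then (13) and (15) show that $(k-k_*)^6\Phi$ is bounded on the union of these discs. Normalise this bound to one.

Choose a geometric sequence $\ell_j\to0$ such that the concentric quarter of $B_{\ell_j}$ lies in the concentric half of $B_{\ell_{j+1}}$. By Hadamard's three circles theorem, minus the logarithm of the supremum on the quarter disc at most doubles at each step. Thus

$$\sup_{B_\ell}|\Phi|\ge\exp(-C\ell^{-p}),$$

with $p$ independent of the data.

Take $\ell=t^{-\alpha}$ with $\alpha=1/(p+3)$, so that $\ell^2t=\ell^{-p-1}$. The tail of the integral (16) beyond time $t$ is then negligible in comparison with this lower bound. For large $t$, some $k\in B_\ell$ therefore satisfies $|W(k,t)|\ge\mathrm e^{c_*k^It}$.

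Put $\xi=x-c_*t$ and $I_\eta=\int\mathrm e^{\eta\xi}|\mathbf U|\,d\xi$. We have shown that $I_{k^I}\ge\theta$. Since $\mathcal S(\eta)-c_*\eta=O((\eta-\eta_*)^2)$, estimate (14) and the Cauchy–Schwarz inequality give $I_{k^I+\ell}\le\exp(C\ell^2t)$. As $\log I_\eta$ is convex in $\eta$, it follows that

$$I_{\eta_*/4}(t)\ge\exp(-Ct^{1-\alpha})\qquad\text{for all large }t.\tag{17}$$

#### 2.2.3 A fixed amplitude is reached at speed $c_*$

Fix $\epsilon\in(0,1/2)$ and $\vartheta_0\le1$. Suppose that, for arbitrarily large $T$,

$$|\mathbf U|\le\vartheta_0\qquad\text{whenever }|t-T|\le\epsilon T\text{ and }|\xi|\le\epsilon T.\tag{18}$$

By (13), the same bound holds for $\xi>\epsilon T$. We shall derive a contradiction when $\vartheta_0$ is below a constant independent of $\epsilon$ and of the data.

Set $\eta_0=\eta_*/2$, and define $Y(t)$ by $\sup_\xi\mathrm e^{\eta_0\xi}|\mathbf U|=\vartheta_0\mathrm e^{\eta_0Y(t)}$. Boundedness gives $I_{\eta_0/2}\le C\mathrm e^{\eta_0Y/2}$. So (13) and (17) imply $|Y|\le CT^{1-\alpha}$ on the time window.

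Let $\Delta_0=T^{-\alpha/2}$, and let $t_0$ maximise $4\eta_0Y(t)-\Delta_0|t-T|$ on the window. Then $t_0=T+o(T)$ and

$$4\eta_0\big(Y(t)-Y(t_0)\big)\le\Delta_0|t-t_0|.$$

Take Fourier transforms in the variable $\xi-Y(t_0)$. For $|k^I-\eta_0|\le\eta_0/2$ and $t$ in the window,

$$|\widehat{g(u)}|\le C_0\vartheta_0^2\,\mathrm e^{\Delta_0|t-t_0|/2},\qquad|\hat{\mathbf U}|\le\exp(CT^{1-\alpha}).$$

The first bound uses $|g(u)|\le C_0u^2$ for $|u|\le1$. The region $\xi<-\epsilon T$ contributes an amount that is exponentially small in $T$.

Let $\Delta(k)$ be the distance of the spectrum of $\mathbf J-k^2\mathbf D+ic_*k$ from the imaginary axis. By the Schur form, the bounded Green's function of the corresponding ordinary differential equation has norm at most $C_0(1+|t|+\Delta^{-1})\mathrm e^{-\Delta|t|}$. Apply it on the time window. If $\Delta\ge\Delta_0$, the end terms are negligible, because $\Delta_0T\gg T^{1-\alpha}$. Hence

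$$|\hat{\mathbf U}(k,t_0)|\le C_0\vartheta_0^2(\Delta^{-1}+\Delta^{-2})\qquad\text{where }\Delta(k)\ge\Delta_0.\tag{19}$$

We remove the restriction on $k$ by an averaging argument of the type used by Domar (1957). The eigenvalues are nonconstant algebraic functions of $k$, and $\Delta\ge|k|^2/C_0$ for large $k$ in the strip. The subset of the strip where $\Delta\le s\le1$ thus has area at most $C_0s^{\alpha'}$ for some $\alpha'>0$. In particular, $\log^+(1/\Delta)$ is integrable.

The function $\phi=\log^+(|\hat{\mathbf U}(k,t_0)|/\vartheta_0^2)$ is subharmonic and at most $T$. Fix an integer $j>2/(\alpha\alpha')$, and average over discs of radius $\eta_0/(4j)$. By (19),

$$\sup_{\text{narrower strip}}\phi\le C_0+C_0\Delta_0^{\alpha'}\sup_{\text{wider strip}}\phi.$$

After $j$ steps we have $\phi\le C_0$ on the line $k^I=\eta_0$. Together with (19), this gives $|\hat{\mathbf U}(k,t_0)|\le C_0\vartheta_0^2/(1+|k|^2)$ on that line. Fourier inversion and the definition of $Y(t_0)$ now yield

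$$\vartheta_0\le C_0\vartheta_0^2.$$

Thus (18) fails for every large $T$ once $\vartheta_0<1/C_0$. It follows that $X_{\vartheta_0}((1+\epsilon)T)\ge c_*(1-\epsilon)T-\epsilon T$. Since $\epsilon$ is arbitrary, Result 2 is proved.

## 3 Discussion and conclusions

The multiplicity of solutions to the marginal stability equations does not make the speed ambiguous for two species. One should keep the solution with $k^R>0$, which is unique and always pinched. This rule holds throughout the Turing space, and it applies to the Schnakenberg and CDIMA kinetics studied by Klika et al. (2024). Their equality between the marginal stability and envelope speeds is the leading term of the exact relation (8).

For (2) under (H), the same number is the speed of the full nonlinear problem. It does not depend on the saturating term $g$ or on the size of the disturbance. This is a counterpart, for a Turing system, of the classical speed result of Kolmogorov et al. (1937), although here there is no comparison principle.

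Result 2 has three limitations.

- It concerns the arrival of a finite amplitude. It does not show that the wake converges to a periodic pattern with wavenumber $k_{\rm MS}$.
- It uses the structure of (2), and so does not cover Schnakenberg or CDIMA kinetics. For general systems, fronts can be pushed or accelerated by resonances (Faye et al., 2017).
- Hypothesis (H) is not claimed to be optimal. For example, Appendix A.3 shows that part (i) also holds at any point of the Turing space where $b+c_*\eta_*-D_2\eta_*^2\ge\sqrt2\,\kappa$.

## Appendix A. The algebraic inequalities

Along $k(c)$, write $z=r\mathrm e^{i\varphi}\in\mathcal Z$ with $r=\mathrm e^L$, and set

$$m=(k^R)^2,\quad n=(k^I)^2,\quad\Sigma=\sin^2\varphi,\quad\Omega=|\sinh\psi|^2=\sinh^2L+\Sigma.$$

Equation (5) and the real part of (6) give

$$mn=\Sigma\sinh^2L,\qquad2h=2\cosh L\cos\varphi+n-m,$$
$$n\cos\varphi=\sinh L\,(\Omega\coth\delta-\sinh L\cosh L).\tag{A1}$$

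### A.1 Proof of (B)

Since $h\ge1$, the polynomial $p_c$ always has two positive and two negative zeros. The zeros $\pm i$ at $c=\bar c$ are therefore the Turing pair, and $z\in\mathcal Z$ for $0<c<\bar c$. For $c>\bar c$ no zero crosses the imaginary axis. The limit $c\to\infty$ then shows that only the two positive zeros lie in the right half-plane.

Put $\Theta=\coth\delta-\coth\psi$, so that $-\sigma''=\Theta+k^2/\sinh^3\psi$. By (6) and (A1),

$$k^2=-\frac{m\bar\Theta^2}{(\operatorname{Im}\Theta)^2},\qquad m\operatorname{Re}\Theta=\sinh L\sin\varphi\operatorname{Im}\Theta,\qquad\operatorname{Im}\Theta=\frac{\sin\varphi\cos\varphi}\Omega.$$

Substitution gives

$$-\operatorname{Re}\sigma''=\frac{m\,[\cosh^2L+\sinh^2(2L-\delta)-\cos^2\varphi\cosh^2\delta]}{\Omega\cos\varphi\,\sinh L\,\sinh^2\delta}.$$

This is positive if $H:=\cosh L/\cos\varphi>\cosh\delta$. Suppose instead that $H\le\cosh\delta$. Then $\coth\delta\le\cosh L/\sqrt\Omega$, and (A1) gives $n<H\Sigma/2$ and $m>2\sinh^2L/H$. Since $\Sigma<1-H^{-2}$,

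$$2h<\tfrac12(H+3/H)\le\max\big\{2,\ \tfrac12(\cosh\delta+3/\cosh\delta)\big\}.$$

This contradicts either alternative in (H). Thus $\operatorname{Re}\sigma''<0$ and $dk^I/dc=-\operatorname{Re}(1/\sigma'')>0$.

On a half-line $k^R>0$, $k^I=\eta\in(0,\bar\eta)$, the branch with the larger growth rate has $z\in\mathcal Z$. Any critical point of $\operatorname{Re}\sigma$ there solves (6), with positive speed because $\operatorname{Im}\Theta>0$. It is therefore the unique point $k(c)$, $c<\bar c$, at that height. Being a strict local maximum and the only critical point, it is the global maximum. Reflection in $k^R$ completes the proof.

### A.2 A bound on the marginal root

At $c=c_*$, define

$$q=r\cos\varphi,\quad R=r^2,\quad\Gamma=\frac{R-1}{2R},\quad\nu=\frac{D_2m}q,\quad w=1-\nu,$$

and let $F(\beta)=R\beta^2+\Gamma\beta-1-2\Gamma$. We show that (H) implies

$$w>0,\qquad F(w)\ge0.\tag{A2}$$

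Write $h=\cosh l$ with $0\le l<\delta$. Either alternative in (H) gives $\delta-l\le\log2$. Stability of $\mathbf J$ gives $\Lambda\sinh\delta<\cosh(\delta-l)$. Also, $h\ge1$ and (A1) imply

$$m\le(1+\cos\varphi)(\cosh L-1),\qquad n\ge(1-\cos\varphi)(\cosh L+1),\tag{A3}$$

and hence $n(m+n)\ge2(1-\cos\varphi)\Omega$.

For $c\le c_*$ we have $\operatorname{Re}\sigma\ge ck^I$, while (6) gives $c\sinh\delta\ge|k|\sin\varphi/\sqrt\Omega$. Combining these with (5),

$$(1-\cos\varphi)\big(\sqrt{2+2\cos\varphi}-1\big)<\cosh(\delta-l)-1\le\tfrac14.\tag{A4}$$

The left side exceeds $1/4$ at $\cos\varphi=0.7$. By continuity from $c=0$, we have $\cos\varphi>0.7$ at $c_*$.

Since $2D_2=1+\coth\delta$, (A1) also gives

$$2q\Omega\nu=m(r\sinh L+\Sigma)+\Sigma\sinh L\cos\varphi.\tag{A5}$$

If $m\le2\cos\varphi(\cosh L-1)$, then (A5) yields $\nu\le\tanh(L/2)$, because $2(\cosh L-1)+\sinh L\le2r\tanh(L/2)$. Thus $w\ge w_0:=2/(r+1)$, and (A2) follows from

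$$F(w_0)=\frac{(r-1)^2(2r+1)}{r(r+1)^2}>0.$$

Otherwise $n<\Sigma(\cosh L+1)/(2\cos\varphi)$. Then (A1) gives $L<\delta$ and

$$h-1<\frac{(1-\cos\varphi)^2}{2\cos\varphi}+\frac{\Sigma}{4\cos\varphi}(\cosh\delta-1).$$

By (A4), the right side is at most $\cosh(\delta-l)-1+\frac15(\cosh\delta-1)$. Under the second alternative in (H),

$$\sinh\tfrac{\delta-l}2\le\sinh\tfrac\delta2-\sinh\tfrac l2\le(1-2^{-1/2})\sinh\tfrac\delta2.$$

This would give $h-1<(\frac18+\frac15)(\cosh\delta-1)$, contradicting that alternative.

The first alternative therefore holds, and $r<\rho\le2$. Inserting (A3) into (A5),

$$w_0-w\le\frac{(r-1)^2(1-\cos\varphi)(r+1+2\cos\varphi)}{2\cos\varphi\,(r+1)(R+1+2r\cos\varphi)}\le\frac{3(r-1)^2}{14(R+1)}.$$

For $1<r\le2$ we have $F(w_0)\ge\frac5{18}(r-1)^2$ and

$$F'(w_0)=\frac{4R}{r+1}+\Gamma\le\Big(\frac87+\frac1{10}\Big)(R+1)<\frac54(R+1).$$

Since $\frac54\cdot\frac3{14}<\frac5{18}$, convexity of $F$ gives (A2).

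### A.3 Proof of (A)

This part uses only (A2) and the Turing conditions. Put $\zeta=r\sin\varphi$, $\tau=\operatorname{Re}k/k_*^R$ and $e=\tau^2-1$. On the lines in (A),

$$P=-\frac qR+D_1me+i\Big(y+\frac{\zeta\tau}R\Big),\qquad Q=q\beta+i(y+\zeta\tau),\qquad\beta=w+\nu\tau^2,$$

where $y$ is an arbitrary real number. In particular,

$$\operatorname{Re}Q\ge qw=b+c_*\eta_*-D_2\eta_*^2>0.$$

Note also that $qw\ge\sqrt2$ implies (A2) directly, without (H).

Choose $\gamma=(R-1+2\Sigma)/(2q)$, and set

$$E=\gamma D_1m,\qquad\Xi=q^2\nu(1+\beta),\qquad\iota=\tfrac12(R+1)w-1.$$

The real part of (6) can be written as $D_1m(R-1+2\Sigma)+2D_2m(\Sigma-\Gamma)=2\Gamma q\Sigma$. Equivalently,

$$E=\Gamma\nu+\Sigma(\Gamma-\nu)=\Gamma\nu\cos^2\varphi+\Sigma\iota/R.\tag{A6}$$

Let $N$ be $|Q|^2$ times the left side of (9), that is,

$$N=\big(\gamma\operatorname{Re}P+(\operatorname{Im}P)^2\big)|Q|^2+\gamma\operatorname{Re}Q-\operatorname{Im}P\operatorname{Im}Q.$$

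Put $f=\zeta e$. Comparing powers of $y$ and using (A6) gives the identity

$$\begin{aligned}N={}&(\operatorname{Im}P\operatorname{Im}Q-\Sigma)^2+\Xi(\tau y+f/R)^2+E(\tau y+f)^2\\&+(q^2+2\Sigma-1-\gamma q/R-E-\Xi)y^2+(E\Xi-\Gamma q^2\nu^2)e^2.\end{aligned}\tag{A7}$$

Let $w_1$ be the positive zero of $F$, so that $w_1\le\min(w,w_0)$, and put $\iota_1=\frac12(R+1)w_1-1$. Since $2r^4\ge(r-1)(r+1)^3$, we have $1-w_1\ge1-w_0\ge2\Gamma^2$. Hence

$$\iota_1w_1=(1+\Gamma-\Gamma^2)(1-w_1)-\Gamma^2\ge\Gamma^2.\tag{A8}$$

In particular $\iota\ge\iota_1>0$. By (A6), the coefficients in (A7) satisfy

$$\begin{aligned}E&\ge\Gamma\nu\cos^2\varphi,\\ q^2+2\Sigma-1-\gamma q/R-E&=(R-1-\Gamma-\Gamma\nu)\cos^2\varphi+\Sigma(1-\Gamma)\nu,\\ E\Xi-\Gamma q^2\nu^2&\ge q^2\nu\Sigma\big((1+\beta)\iota/R-\Gamma\nu\big).\end{aligned}$$

Discarding nonnegative terms leaves

$$\frac N{\cos^2\varphi}\ge F(\beta)y^2+2\nu\tau(1+\beta+\Gamma)yf+\nu w\big(1+(1-\Gamma)\beta\big)f^2.$$

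This quadratic form is nonnegative provided that

$$wF(\beta)\big(1+(1-\Gamma)\beta\big)\ge(\beta-w)(1+\beta+\Gamma)^2.$$

As $\beta\ge w\ge w_1$, it suffices to check this with $w_1$ in place of $w$. We have $w_1F(\beta)=(\beta-w_1)(Rw_1\beta+1+2\Gamma)$ and $Rw_1=(1+\iota_1)/(1-\Gamma)\ge1+\iota_1+\Gamma+\Gamma^2$. By (A8),

$$(Rw_1\beta+1+2\Gamma)\big(1+(1-\Gamma)\beta\big)-(1+\beta+\Gamma)^2\ge(1+\beta)(\iota_1\beta-\Gamma^2)\ge0.$$

This proves (9).

It remains to show that $\gamma\ge\varsigma$. If $D_2\le3D_1$, evaluate $\operatorname{Re}(P+Q)$ at the marginal root and use $b>a$:

$$2\gamma\ge q-q/R=2c_*\eta_*+(D_1+D_2)(m-n)+b-a>2\varsigma.$$

If $D_2\ge2D_1$, write (6) as $(2D_1k-ic)(z^2-1)=2k$. Its real part gives $q\varsigma=\Gamma(D_2-D_1R\cos2\varphi)$, and so

$$q(\gamma-\varsigma)=\Gamma D_2(R-1)+\Sigma\big(1-D_1(R-1)\big).$$

The right side is affine in $\Sigma$, positive at $\Sigma=0$ and at least $D_1/R$ at $\Sigma=1$, since $D_1\le1$. The two cases cover all diffusion ratios, which completes the proof of (A).
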